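\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ein}{\mathrm{Ein}}

\begin{document}

\title{Ghost-free super-renormalisable gravity\\ as an exact D-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite family of ghost-free non-local gravities, including super-renormalisable and finite ones, is shown to consist of D-theories with a local Lagrangian quadratic in the Ricci tensor. The equivalence holds for the physical metric and to all orders in perturbation theory, and the relation between the two metrics contains no inverse d'Alembertian. A sharp bound on the propagator shows that the Ricci-squared term is indispensable. For C-theories we find an infinite family of exact maps, together with a nonlinear obstruction that excludes the model originally proposed.
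\end{abstract}

\section{Introduction}

General relativity describes gravity very well at low energies, but it is not perturbatively renormalisable. Adding terms quadratic in the curvature removes this problem at the price of a spin-2 ghost \cite{Stelle}. Both the action and the geometry behind it have been modified in the search for something better.

The C-theories \cite{AEK} modify the geometry. Their connection is generated by a second metric $\hat g$, which is related to the physical metric $g$ by a conformal factor that depends on the curvature of $\hat g$. The resulting feedback produces infinitely many derivatives. See \cite{PLM} for a recent discussion of the non-locality of such conformal maps.

Infinitely many derivatives can also be put into the action directly. With suitable entire form factors the ghost is absent and the graviton propagator decays rapidly \cite{Krasnikov,BGKM}. Asymptotically polynomial form factors give super-renormalisable theories \cite{Kuzmin,Tomboulis,Modesto}, which can be made finite \cite{MR}. The conformal models of \cite{BMS} involve only the Ricci scalar.

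Sandstad, Koivisto and Mota \cite{SKM} proposed an exact map between a family of C-theories and a conformal non-local model. They also introduced D-theories, where the relation between the metrics is disformal, and asked whether these can describe renormalisable gravity. The closest later work is by Golovnev, Koivisto and Sandstad \cite{GKS}. They showed that the map of \cite{SKM} treats a curvature-dependent coefficient as a constant, and so is not exact for $d>2$. They then allowed the relation to contain non-local operators. At second order in the perturbations, and with an inverse d'Alembertian in the relation, they obtained an exponentially damped propagator for $\hat g$.

Here we answer the question of \cite{SKM} for the metric that matter feels, and to all orders. We first show that no theory with the Lagrangian used in \cite{GKS} can improve the graviton propagator of $g$. We next show that agreement of propagators does not imply the existence of an exact map. We then construct exact maps, and use them to obtain a ghost-free, super-renormalisable D-theory.

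\section{Definitions of the theories}

We work in $d\geq4$ dimensions, move indices with $g$, and drop total derivatives. We write $\langle Y,Z\rangle=\int d^dx\sqrt{|g|}\,Y^{\mu\nu}Z_{\mu\nu}$, and similarly for scalars. The trace reversal $\iota Z=Z-\frac12 g\,\mathrm{tr}Z$ is invertible, and the Einstein tensor is $G=\iota\Ric$. The Lichnerowicz operator
\[
(\Delta Z)_{\mu\nu}=-\Box Z_{\mu\nu}-2R_{\mu\alpha\nu\beta}Z^{\alpha\beta}+2R_{(\mu}{}^{\alpha}Z_{\nu)\alpha}
\]
is self-adjoint, commutes with $\iota$, and satisfies $\Delta g=0$. On scalars $\Delta=-\Box$, and in flat space $\Delta=k^2$. Under $\delta g=X$,
\begin{equation}\label{dRic}
\delta R_{\mu\nu}=\tfrac12(\Delta X)_{\mu\nu}+\nabla_{(\mu}\nabla^\alpha(\iota X)_{\nu)\alpha}\,.
\end{equation}
Let $\cE h$ be the linearised Einstein tensor in flat space. It is conserved, so (\ref{dRic}) gives
\begin{equation}\label{EE}
\cE\iota^{-1}\cE=\tfrac12k^2\cE\,.
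\end{equation}

\subsection{Non-local gravity}

We consider two classes of actions,
\begin{align}
S_{\rm tensor}&=\int d^dx\sqrt{|g|}\left[R-G^{\mu\nu}\,\frac{a(\ell^2\Delta)-1}{\Delta}\,R_{\mu\nu}\right],\label{St}\\
S_{\rm conf}&=\int d^dx\sqrt{|g|}\left[R+R\,\cF(\Delta)R\right],\label{Sc}
\end{align}
where $a(0)=1$. The first is the Lichnerowicz form of non-local gravity \cite{CMM,BCM}. Its propagator is Einstein's divided by $a(\ell^2k^2)$. If $a$ is entire and has no zeros, the only pole of this tree-level propagator is the massless graviton, and the theory is called ghost-free. The second class is that of \cite{BMS}.

\subsection{C- and D-theory}

Let $\hat R_{\mu\nu}$ be the Ricci tensor of $\hat g$, and put $\cR=g^{\mu\nu}\hat R_{\mu\nu}$. The gravitational action is $\int\sqrt{|g|}\,f$, where $f$ is an ordinary function of $g$ and $\hat R_{\mu\nu}$. Matter couples to $g$. With flat space as a solution, the general Lagrangian is
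\begin{equation}\label{f}
f=\cR-\ell^2\left(\hat R_{\mu\nu}\hat R^{\mu\nu}-\tfrac12\cR^2\right)+c\,\cR^2+O(\hat R^3)\,,
\end{equation}
where for now $\ell^2$ and $c$ are any real numbers. The metrics are related by
\begin{equation}\label{rel}
\hat g_{\mu\nu}=\mathcal{C}g_{\mu\nu}+(\cD\hat R)_{\mu\nu}\,.
\end{equation}
As in \cite{GKS}, $\mathcal C$ and $\cD$ may contain curvatures and derivative operators. We take $\cD$ to be a covariant operator on symmetric tensors. The theory is defined by solving (\ref{rel}) for $\hat g$, with $\hat g=g$ in flat space, and substituting the solution into the action.

A C-theory has $\cD=0$ and $f=f(\cR)$. With $\mathcal C=e^{2\rho}$,
\begin{equation}\label{calR}
\cR=R+\kappa_1\Delta\rho-\kappa_2(\partial\rho)^2\,,
\end{equation}
where $\kappa_1=2(d-1)$ and $\kappa_2=(d-1)(d-2)$. We also write $\nu=\kappa_1^2/\kappa_2$.

We call a tensor or an operator \emph{regular} if it is a covariant formal power series in $h=g-\eta$ whose momentum-space coefficients are real-analytic at all real momenta. This excludes $\Box^{-1}$, which makes the dropping of total derivatives ambiguous \cite{GKS}. The range of $k^2$ is denoted by $I$. It is $[0,\infty)$ in Euclidean signature and $\mathbb R$ in Lorentzian signature. Two actions are \emph{exactly equal} if they agree at every order in $h$, so that their propagators and all their vertices coincide.

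\section{The connection between the two-metric theories and non-local gravity}

\subsection{The propagator of the physical metric}

Put $\hat g=\eta+\hat h$. We follow the expansion of \cite{GKS}, but keep track of $h$. To first order,
\[
\sqrt{|g|}\,g^{\mu\nu}-\sqrt{|\hat g|}\,\hat g^{\mu\nu}=-\big(\iota(h-\hat h)\big)^{\mu\nu}\,.
\]
The quadratic Einstein--Hilbert action of $\hat g$ is $-\frac12\langle\hat h,\cE\hat h\rangle$. Using (\ref{EE}) for the $\ell^2$ term, the quadratic part of the action is therefore
\begin{equation}\label{S2}
S^{(2)}=\tfrac12\langle\hat h,(1-\ell^2\Delta)\cE\hat h\rangle-\langle h,\cE\hat h\rangle+c\int\big(R^{(1)}[\hat h]\big)^2\,.
\end{equation}

By covariance, the linearised relation multiplies the transverse-traceless part of $h$ by a real function $\phi(k^2)$. On this part $\cE=k^2/2$ and $R^{(1)}=0$. Hence (\ref{S2}) is the Einstein--Hilbert action of $h$ multiplied by
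\begin{equation}\label{aphi}
a=2\phi-(1-x)\phi^2\,,\qquad x=\ell^2k^2\,.
\end{equation}
The spin-2 propagator is proportional to $1/(k^2a)$. Completing the square gives
\begin{equation}\label{square}
(1-x)\,a=1-\left[1-(1-x)\phi\right]^2\,.
\end{equation}

\begin{result}\label{r1}
For any Lagrangian (\ref{f}) and any relation, local or not, the spin-2 form factor of the physical metric obeys
\begin{equation}\label{bound}
(1-\ell^2k^2)\,a\leq1
\end{equation}
at every real momentum where $\phi$ is finite. Suppose that $\ell^2\leq0$, as is the case for every $f(\cR)$. Then at each spacelike momentum the spin-2 propagator either has the wrong sign or is at least as large as Einstein's.
\end{result}

The bound is sharp, since (\ref{aphi}) has a real solution $\phi$ whenever (\ref{bound}) holds. For a regular relation $\phi=1+O(k^2)$, so $a=1+x+O(k^4)$. The low-energy slope of the form factor therefore fixes $\ell^2$.

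The models of \cite{GKS} have $f=\cR$, so Result \ref{r1} applies to them. The form factor of $\hat h$ is $\hat a=a/\phi^2=2/\phi-1$, which gives $a=4\hat a/(1+\hat a)^2$. If the propagator of $\hat g$ is damped by $1/\hat a=e^{-H}$, that of $g$ is \emph{enhanced} by $\cosh^2(H/2)$.

\subsection{An obstruction beyond the propagator}

Suppose that a C-theory is exactly equal to (\ref{Sc}), where
\[
\cF=\cF_0+\cF_1\Delta+\cF_2\Delta^2+\dots\,,\qquad \cF_0\neq0\,.
\]
We allow $\rho$ to be any formal series of local curvature invariants. This covers the regular relations and the algebraic ones of \cite{AEK,SKM}.

We test the equality on the metrics
\[
ds^2=du_1^2+du_2^2+(dz+A)^2+\text{flat directions}\,,
\]
where $A$ is a one-form on the $(u_1,u_2)$ plane and $dA=\sigma\,du_1\wedge du_2$. They have $\sqrt{|g|}=1$ and $R=-\sigma^2/2$. On functions of $u_1,u_2$, the operator $\Box$ and the squared gradient are those of the flat plane. Every curvature invariant is an $O(2)$-invariant polynomial in $\sigma$ and its derivatives, and is even in $\sigma$. Sorting by the number of derivatives of $\sigma$, we have $\rho=\rho_0(R)+\rho_2+\dots$. Here $\rho_2$ is a linear combination of $\Box\sigma$ and $(\partial\sigma)^2$ with $\sigma$-dependent coefficients.

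The terms without derivatives force $f(\cR)=\cR+c\cR^2$ with $c=\cF_0$. Put $v=1+2cR$ and $e=\cR-R$. The remaining condition is
\[
\int(ve+ce^2)=\int R(\cF-c)R\,.
\]
By (\ref{calR}), its two-derivative part gives $2c\kappa_1\rho_0'-\kappa_2v\rho_0'^2=\cF_1$, where a prime denotes $d/dR$. Define
\[
\vartheta=\frac{\kappa_2\rho_0'}{c\kappa_1}\,,\qquad r=1-v\vartheta\,,\qquad m=\frac{\cF_1}{\nu c^2}\,.
\]
Then $\vartheta(1+r)=m$ and $r^2=1-mv$. The four-derivative part is
\begin{equation}\label{four}
\int\left[\rho_2E+c\,e_2^2-\cF_2(\Box R)^2\right]=0\,,
\end{equation}
where $E$ is the variation of $\int ve$ with respect to $\rho$ at $\rho_0$, and $e_2$ is the two-derivative part of $e$:
\[
E=-2c\kappa_1\,\partial\cdot(r\,\partial R)\,,\qquad
e_2=-\nu c\left[\vartheta\Box R+(\vartheta'+c\vartheta^2)(\partial R)^2\right].
\]

The integrand of (\ref{four}) has the form
\[
\alpha_1(\sigma)(\Box\sigma)^2+\alpha_2(\sigma)\Box\sigma\,(\partial\sigma)^2+\alpha_3(\sigma)(\partial\sigma)^4\,.
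\]
Such an expression is a total derivative only if it vanishes. Indeed, its Euler--Lagrange derivative contains $2\alpha_1\Box^2\sigma$, so $\alpha_1=0$. The terms that then remain free of first derivatives are $2\alpha_2[(\partial_i\partial_j\sigma)^2-(\Box\sigma)^2]$, so $\alpha_2=0$. Finally, the terms with second derivatives give $\alpha_3=0$. The integrand therefore vanishes as a quadratic form in $\Box R$ and $(\partial R)^2$, and we may evaluate it where $E=0$.

Assume $m\neq0$. Then $r$ is not identically zero, $r'=-cm/r$, and $\vartheta'=c\vartheta^2/r$. The equation $E=0$ reads $\Box R=cm(\partial R)^2/r^2$, which leaves $\Box R$ nonzero. On this locus $(\vartheta'+c\vartheta^2)(\partial R)^2=r\vartheta\Box R$, and so
\[
e_2=-\nu c\,\vartheta(1+r)\Box R=-(\cF_1/c)\,\Box R\,.
\]
The vanishing of the integrand now gives $\cF_2=\cF_1^2/c$.

\begin{result}\label{r2}
A conformal model with $\cF_0\neq0$ can be exactly equal to a C-theory only if $\cF_1=0$ or $\cF_0\cF_2=\cF_1^2$.
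\end{result}

The model of \cite{SKM} has $\cF=c(1-\beta\Delta)^{-2}$, so $\cF_1=2c\beta$ and $\cF_2=3c\beta^2$. For $c\beta\neq0$ it fails the test, and no other choice of $f$ and $\rho$ can repair the map. The exponential model $\cF=c(e^y-1)/y$, with $y=\nu c\Delta$, fails as well.

\subsection{The exact map}

We now show that the first alternative in Result \ref{r2} does occur, and that it has a tensor counterpart.

We shall need functions of operators. Let $A=A_0+O(h)$ be regular. Let $\theta$ be holomorphic near the eigenvalues of the flat-space matrix $A_0(k)$ for all real $k$. Define
\[
\theta(A)=\frac1{2\pi i}\oint\theta(\zeta)(\zeta-A)^{-1}d\zeta\,,
\]
with the resolvent expanded in $h$. Each order involves finitely many momenta, and a contour around the corresponding eigenvalues also serves for nearby momenta. Hence $\theta(A)$ is regular. The resolvent identities give the usual rules: products of functions become products of operators, $\theta(A)^\dagger=\theta(A^\dagger)$, and $A\,\theta(A'A)=\theta(AA')A$.

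\paragraph{The relation between the metrics.}
Let $W[g,X]$ be the action with $\hat g=g+X$, treating $X$ for the moment as independent. Its Taylor series in $X$ can be written as
\begin{equation}\label{taylor}
W[g,X]=W[g,0]+\langle B,X\rangle+\langle X,MX\rangle\,.
\end{equation}
Here $B=O(h)$ is the first variation at $X=0$. The self-adjoint differential operator $M=M[g,X]$ is defined in terms of the higher variations $W^{(j)}$ at $X=0$ by
\[
\langle Y,MZ\rangle=\sum_{j\geq2}\frac1{j!}\,W^{(j)}(X,\dots,X,Y,Z)\,.
\]
Let $U$ be a regular self-adjoint operator such that all eigenvalues of $1+4M_0U_0$ are positive at all real momenta. We impose
\begin{equation}\label{X}
X=TB\,,\qquad T=2U\left(1+\sqrt{1+4M[g,X]\,U}\right)^{-1}.
\end{equation}
Since $B=O(h)$, the terms of order $j$ on the right involve $X$ only up to order $j-1$. By induction, (\ref{X}) has a unique solution $X[g]=O(h)$, and this solution is regular.

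Write $T=U\chi(MU)$, where $\chi(\zeta)=2/(1+\sqrt{1+4\zeta})$ satisfies $\chi+\zeta\chi^2=1$. Then
\[
T^\dagger=\chi(UM)U=T\,,\qquad T+TMT=U\left[\chi(MU)+MU\chi(MU)^2\right]=U\,.
\]
Substituting $X=TB$ into (\ref{taylor}) gives
\begin{equation}\label{master}
W[g,X[g]]=W[g,0]+\langle B,UB\rangle\,.
\end{equation}
Trading a term quadratic in a first variation for a shift of the field is the mechanism of the Morse lemma. In gravity it was used by Anselmi \cite{Anselmi} to redefine the physical metric. Here only $\hat g$ is shifted, so the coupling to matter is unchanged.

\paragraph{D-theories.}
Take $\ell^2>0$ and
\begin{equation}\label{fD}
f=\cR-\ell^2\left(\hat R_{\mu\nu}\hat R^{\mu\nu}-\tfrac12\cR^2\right).
\end{equation}
At $X=0$ the variation is $\langle g-2\ell^2G,\delta\Ric\rangle$. Both $g$ and $G$ are conserved, so the last term of (\ref{dRic}) drops out. This gives $B$ on every metric, and setting $h=0$ in (\ref{S2}) gives $M_0$:
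\[
B=-\ell^2\Delta G\,,\qquad M_0=\tfrac12(1-x)\cE\,.
\]

Let the form factor $a(x)$ be real-analytic on $I$, and assume that
\begin{equation}\label{hyp}
a=1+x+x^3q(x)\,,\qquad (1-x)a<1\ \text{ for }x\neq0\,,\qquad a>0\ \text{ for }x>0\,,
\end{equation}
with $q$ analytic on $I$. Choose
\[
U=-\ell^2q(\ell^2\Delta)\,\iota^{-1}\,.
\]
By (\ref{EE}), the matrix $\cE\iota^{-1}$ can only have the eigenvalues $0$ and $k^2/2$. So $1+4M_0U_0$ can only have the eigenvalues $1$ and
\begin{equation}\label{s}
s^2:=1+x(x-1)q=\frac{1-(1-x)a}{x^2}\,.
\end{equation}
The first expression equals $1$ at $x=0$, and the second is positive elsewhere by (\ref{hyp}). We take $s>0$. Equation (\ref{master}) therefore applies, and gives
\[
W=\int\sqrt{|g|}\,R-\ell^2\langle G,\Ric\rangle-\ell^6\langle G,\Delta^2q(\ell^2\Delta)\Ric\rangle=S_{\rm tensor}\,.
\]

It remains to bring the relation to the form (\ref{rel}). We have $X=K\Ric$ with $K=-\ell^2T\Delta\iota$. The Taylor series of the Ricci tensor gives $\hat R=\Ric+NX$, where $N$ is regular and $N_0=\iota^{-1}\cE$. Hence
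\[
(1+KN)X=K\hat R\,.
\]
From (\ref{EE}) we get $M_0U_0\cE=\frac14(s^2-1)\cE$, and therefore
\[
K_0N_0=\frac{2\ell^2xq}{1+s}\,\iota^{-1}\cE\,.
\]
The eigenvalues of $1+K_0N_0$ are thus $1$ or
\begin{equation}\label{phi}
\phi=1+\frac{x^2q}{1+s}\,.
\end{equation}
By (\ref{s}), $(1-x)\phi=1-xs$ and $(1+xs)\phi=a$. The first identity shows that $\phi>0$ for $x\leq0$, and the second that $\phi>0$ for $x>0$. So $1+KN$ has a regular inverse, and
\begin{equation}\label{D}
\hat g_{\mu\nu}=g_{\mu\nu}+(\cD\hat R)_{\mu\nu}\,,\qquad \cD=(1+KN)^{-1}K\,,
\end{equation}
where $X[g]$ is substituted in $K$ and $N$. Conversely, (\ref{D}) determines $\hat g$ uniquely, order by order, because $1-\cD_0N_0=(1+K_0N_0)^{-1}$ is invertible.

The positivity and invertibility conditions involve $U$ only through $U_0$. The argument therefore still holds when any regular self-adjoint operator $U'=O(h)$ is added to $U$.

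\begin{result}\label{r3}
For every form factor satisfying (\ref{hyp}), the non-local theory (\ref{St}) is exactly equal to the D-theory with the local Lagrangian (\ref{fD}) and the regular relation (\ref{D}). The same holds after adding $\ell^4\langle\Delta G,U'\Delta G\rangle$ to (\ref{St}), for any regular self-adjoint $U'$ that vanishes in flat space.
\end{result}

Of the conditions (\ref{hyp}), the slope $a'(0)=1$ fixes $\ell$, the first inequality is the strict form of the necessary bound (\ref{bound}), and the second excludes tachyons. The only other restriction is $a''(0)=0$, which is the analogue of $\cF_1=0$.

\paragraph{C-theories.}
Now take the Lagrangian $f=\cR+c\cR^2$ of \cite{SKM}, with $c>0$. We repeat the argument with $\rho$ in place of $X$. With $y=\nu c\Delta$, equation (\ref{calR}) gives
\[
B=2c\kappa_1\Delta R\,,\qquad M_0=\kappa_2(y-1)\Delta\,.
\]
Let $b(y)=1+y+y^3q(y)$ satisfy (\ref{hyp}), with $(b,y)$ in place of $(a,x)$, and choose $U=c\nu q(y)/(4\kappa_2)$. Then $1+4M_0U_0=s(y)^2>0$, and (\ref{master}) gives
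\[
W=\int\sqrt{|g|}\left[R+cR^2+cR\,y^2q(y)R\right].
\]
We have $\rho=KR$ and $\cR=R+N\rho$, with
\[
K=2c\kappa_1T\Delta\,,\qquad N=\kappa_1\Delta-\kappa_2(\nabla^\mu\rho)\nabla_\mu\,.
\]
Again $1+K_0N_0=\phi(y)>0$, so the relation can be written in terms of $\cR$ and has a unique solution.

\begin{result}\label{r4}
For every $b$ satisfying (\ref{hyp}), the conformal model (\ref{Sc}) with $\cF=c\,(b(y)-1)/y$ is exactly equal to the C-theory with $f=\cR+c\cR^2$ and the regular relation $\mathcal C=\exp[2(1+KN)^{-1}K\cR]$.
\end{result}

The spin-0 propagator of this model is Einstein's divided by $b$. An example on $I=\mathbb R$ is $b=(1+y)e^{y^4}$. Here $(1-y)b\leq0$ for $|y|\geq1$, while $(1-y)b\leq e^{y^4-y^2}<1$ for $0<|y|<1$. The only extra pole is the healthy scalar of $R+cR^2$ gravity.

\subsection{On a specific super-renormalisable model}

Let $d=4$ and fix an integer $n\geq5$. Take the form factor of Kuz'min's type \cite{Kuzmin}
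\begin{equation}\label{model}
a(x)=e^{\Ein(p(x))}\,,\qquad p(x)=x-\frac{x^2}4+\frac{x^n}4\,,\qquad \Ein(z)=\int_0^z\frac{1-e^{-t}}{t}\,dt\,.
\end{equation}
It is entire, has no zeros, and is positive on the real axis. From $\Ein(z)=z-z^2/4+z^3/18+\dots$ we find
\[
a=1+x-\tfrac{11}{72}x^3+O(x^4)\,.
\]
The inequality $(1-x)a<1$ is trivial for $x\geq1$. For smaller $x$, note that $\Ein(z)\leq z$ for all real $z$. Also $p(x)\leq x$ on $[0,1]$, and on all of $(-\infty,1]$ if $n$ is odd. On these ranges $(1-x)a\leq(1-x)e^x<1$ for $x\neq0$.

Thus (\ref{hyp}) holds in Euclidean signature, where the loop integrals of these theories are defined, for every $n$. For odd $n$ it holds in Lorentzian signature too. For even $n$ the form factor grows along the timelike axis, so (\ref{bound}) shows that the Euclidean restriction cannot be removed. The relation between the metrics begins as
\[
\hat g_{\mu\nu}=g_{\mu\nu}-\tfrac{11}{72}\,\ell^4(\Delta\hat R)_{\mu\nu}+O(\ell^6)\,.
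\]

Since all vertices agree with those of (\ref{St}), the perturbative path integral over $g$ is that of non-local gravity, and we can quote its known power counting \cite{Kuzmin,Tomboulis,MR}. Suppose that $a$ approaches a polynomial of degree $n$, faster than any power, in a cone around the Euclidean axis. Then the divergences are local and are determined by that polynomial, and an $L$-loop graph has degree of divergence at most
\[
\omega=4-2(n-1)(L-1)\,.
\]
Using $\Delta$ instead of $-\Box$ does not change this \cite{CMM}. For (\ref{model}), $a-e^{\gamma_E}p$ decays exponentially in any cone $|\arg x|\leq\Theta<\pi/(2n)$, where $\gamma_E$ is Euler's constant. Only one-loop graphs can diverge, so the D-theory is super-renormalisable.

In pure gravity the remaining divergences can be cancelled by the method of Modesto and Rachwa\l{} \cite{MR}, provided that the extra terms are chosen to fit Result \ref{r3}. The polynomial $p$ has no $x^{n-1}$ or $x^{n-2}$ term. In dimensional regularisation the only counterterms are therefore $R^2$, $R_{\mu\nu}R^{\mu\nu}$ and the Euler density. Add to the Lagrangian of (\ref{St}) the term
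\[
V=\ell^{2n}\left(t_1R^2+t_2R_{\mu\nu}R^{\mu\nu}\right)(\Delta R)\,\Delta^{n-5}(\Delta R)\,.
\]
Since $\Delta R=-\mathrm{tr}\,\Delta G$, this has the form allowed in Result \ref{r3}. It has $2n+2$ derivatives and does not affect the propagator.

The second variation of $V$ contains at least two background curvatures. A divergence of dimension four can therefore contain it only once, with both factors $\Delta R$ varied. The contribution is $t_1R^2+t_2R_{\mu\nu}R^{\mu\nu}$ times $\int d^4k\,k^{2n-6}\langle RR\rangle(k)$. The flat-space correlator $\langle RR\rangle$ is a nonzero multiple of $k^2/a\sim k^{2-2n}$, so this integral has a nonzero logarithmic divergence. A suitable choice of $t_1$ and $t_2$ then cancels both non-topological counterterms. The resulting finite theory is still a D-theory with the Lagrangian (\ref{fD}). Only the relation between the metrics has changed.

The square root in (\ref{X}) produces branch points at complex momenta, although none appear in the action of $g$. This cannot be avoided. Suppose that $\phi$ were meromorphic in the whole plane, with $a$ entire and free of zeros. By (\ref{square}), $w=1-(1-x)\phi$ would be entire and would take the values $\pm1$ only at $x=1$. By Picard's theorem $w$ would be a polynomial. Then $a$ would be a polynomial without zeros, and hence a constant.

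\section{Conclusion and outlook}

D-theories can describe ghost-free, super-renormalisable gravity exactly. The Lagrangian (\ref{fD}) with $\hat g=g$ is Stelle's theory and has a ghost. The same Lagrangian with the relation (\ref{D}) has only the massless graviton, and for the model (\ref{model}) it has no divergences beyond one loop. Both ingredients are needed, since by Result \ref{r1} no relation can soften the graviton propagator without the Ricci-squared term. For C-theories, Results \ref{r2} and \ref{r4} rule out the model of \cite{SKM} and replace it with an infinite family of exact maps.

The equivalences are identities of formal power series about flat space, and we have not studied their convergence. The quantum statements rely on the standard power counting of non-local gravity. Two questions about the classification also remain. We have not decided which conformal models with $\cF_0\cF_2=\cF_1^2\neq0$ are C-theories, nor which tensor models with $a''(0)\neq0$ are D-theories.

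\end{document}
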